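\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\Prot}{\mathcal{P}}

\title{Optimal Challenge Periods for Permissionless Fraud Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimistic rollup is safe only if a single honest party can win its fraud proof against an attacker who censors transactions and posts many false claims. With $K$ claims about a computation of $S$ steps, known bisection protocols require on the order of $K\log S$ honest moves if they run disputes in parallel, and $\log K\cdot\log S$ if they run a tournament.

We give a protocol with $O(\log K+\log S)$ honest moves. It uses only a hash function and one-step proofs, and needs no deposits. Against $C$ blocks of censorship it ends within $(2+\epsilon)C+O(\log K+\log S)$ blocks. Thus, up to constant factors, polynomially many Sybils cost no more than one opponent.

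We then determine how long a fraud proof must last when an attacker with budget $A$ bribes block proposers against a defender with budget $D\le A/2$. For a wide range of transaction sizes $b$ and for polynomially many claims, the optimum over all protocols that treat the computation as a black box is $\Theta\big(\frac AD\cdot\frac{\log S}{\log b}\big)$ blocks. The factor $2$ in front of $C$ is optimal as well.
\end{abstract}

\section{Introduction}

An optimistic rollup executes transactions off chain and lets anyone post a claim about the result. Conflicting claims are settled by a \emph{fraud proof}, in which a contract, the \emph{referee}, narrows the disagreement to one step that it can check. The honest party's moves may be censored, so the referee has to wait before it treats silence as defeat. Users wait along with it.

Berger, Felten, Mamageishvili and Sudakov~\cite{BFMS} asked how long this wait must be when censorship is bought from block proposers. In their basic game, a defender with budget $D$ who needs $N$ transactions included within $T$ blocks beats an attacker with budget $A$ exactly when $A<(T-N+1)D/N$. The challenge period is therefore about $NA/D$.

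The number $N$ is an input to their game. In a permissionless system it depends on the protocol and on the attacker, who can post many claims under different identities, called \emph{Sybils}. They leave such parallel challenges for future work. Sybils are also a main obstacle in the design of fraud proofs~\cite{broken,Shoup}. BoLD~\cite{BoLD} lets all claims fight at once, which bounds the delay but makes the defender's work linear in the number of claims. Tournaments~\cite{PRT,Dave} make Sybils eliminate each other, but repeat a full binary search in each of logarithmically many stages.

\subsection{Our Contributions}

We treat the protocol as part of the problem and ask:
\begin{quote}
Over all fraud-proof protocols, how many moves and how much time does one honest party need against an attacker who both censors and creates Sybils?
\end{quote}
Let $S$ be the length of the computation, $K$ the number of claims, and $C$ the number of blocks that the attacker can censor.

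\paragraph{$\Prot$ Protocol.}
We show that the two logarithms of a tournament can be added instead of multiplied (Theorem~\ref{thm:basic}). The referee's work can moreover be spread over the participants' transactions, so that nobody pays more than a polylogarithmic amount per move (Theorem~\ref{thm:light}). This gives the last row below, for every fixed $\epsilon>0$.

\begin{center}
\begin{tabular}{lll}
Protocol & Honest moves & Blocks until confirmation\\ \hline
BoLD~\cite{BoLD} & $O(K\log S)$ & $2C+O(\log S)$\\
Refereed tournaments~\cite{PRT} & $O(\log K\cdot\log S)$ & $O((C+\log S)\log K)$\\
Dave~\cite{Dave} & $O(\log K\cdot\log S)$ & $O(C+\log K\cdot\log S)$\\
Corollary~\ref{cor:main} & $O(\log K+\log S)$ & $(2+\epsilon)C+O(\log K+\log S)$
\end{tabular}
\end{center}

All rows refer to versions that commit to the whole trace at once. The row for BoLD allows many honest moves per block. The row for Dave is \cite[Theorem 5.1]{Dave} with groups of two and $\Theta(\log K)$ demotions. For $K\le S^{O(1)}$, our bounds have the same order as those for two-party bisection.

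The protocol has no matches. A false claim agrees with other claims up to some point, so it can be made to supply the data needed in \emph{their} disputes. All $\binom K2$ binary searches are at any time waiting for at most $K-1$ pieces of data, and each claim is asked for one. Either many searches advance or many claims are penalized.

\paragraph{$\Prot^M$ Protocol.}
If a transaction may carry $M^{O(1)}$ hashes, both logarithms can be taken to base $M$ (Theorem~\ref{thm:wide}). For $\log S$ this only takes a wider Merkle tree. For $\log K$ we assign the work using a graph sparsifier.

\paragraph{Lower Bounds.}
We prove matching bounds for every protocol that accesses the computation only through one-step proofs (Theorem~\ref{thm:lower}). They allow randomness and arbitrary hashing, and they hold against a single false claim. The optimal duration of a fraud proof under economic censorship, with $b$-bit transactions, is thus
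\[
\Theta\left(\frac AD\cdot\frac{\log S}{\log b}\right).
\]
Corollary~\ref{cor:tight} states the range of parameters. Our results are asymptotic, and Section~\ref{sec:eval} discusses the constants.

\subsection{Related Literature}

Refereed computation goes back to Feige and Kilian~\cite{FK}. Canetti, Riva and Rothblum~\cite{CRR} gave the hash-based bisection protocol, with many-party versions of linear cost. We use three ideas from its successors. Claims commit to the entire trace, so that anyone may defend them~\cite{PRT}. One move serves every claim that contains the opened commitment~\cite{BoLD}. Missed deadlines are counted over the whole dispute~\cite{Dave}. BATTLE~\cite{BATTLE} reinvests winnings to keep the defender's initial capital constant, and also runs logarithmically many stages of complete two-party disputes. We know of no earlier black-box protocol with an additive bound.

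Our potential function is in the style of Berlekamp's volume argument~\cite{Ber} and of weighted majority~\cite{LW}. Our assignment rule adapts the greedy algorithm for budgeted allocation~\cite{LLN}. The lower bound views two provers as the players of a communication game, as in~\cite{KW}, and then applies a theorem of Sen and Venkatesh~\cite{SV}.

Succinct arguments~\cite{Kil} escape our lower bound, because they use the code of the computation and prove all of it. Multiple proposers raise the price of censoring one transaction~\cite{FPR,SKWE}, which is complementary to reducing the number of transactions.

\section{Preliminaries}

A computation is given by a step function $f$ and an initial state $s_0$. Its \emph{trace} is $s_0,\dots,s_S$, where $s_t=f(s_{t-1})$ and $S\ge2$ is a power of two. The referee should confirm $s_S$. States (in practice, their hashes) have $\lambda\ge2\log_2S+5$ bits. Hash values and \emph{one-step proofs} of statements $f(s)=s'$ have $O(\lambda)$ bits.

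As in~\cite{BFMS}, the defender is Daria and the attacker is Alice. Daria knows the trace and can prove each of its steps. We assume that nobody finds a hash collision, or accepted one-step proofs for $(s,s')$ and $(s,s'')$ with $s'\ne s''$. At most $K\ge2$ distinct claims are posted.

In each block Daria may submit one transaction, based on the earlier blocks. Alice sees it and decides whether to censor it. She then adds any number of her own transactions and orders the block. Crowding Daria out of a block counts as censorship. We consider two limits on Alice.
\begin{itemize}
\item \emph{Bounded censorship.} Alice censors in at most $C$ blocks.
\item \emph{Economic censorship}~\cite{BFMS}. Daria attaches a tip to each submission, and pays it from a budget $D>0$ upon inclusion. Alice censors by paying the same amount from a budget $A$.
\end{itemize}
Our upper bounds hold even if Alice's own transactions are free. Our lower bounds hold even if she pays tips for them. One guarantee covers both kinds of censorship.

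\begin{definition}
A \emph{$(c,R)$-protocol} divides time into \emph{periods} of $\tau$ blocks and satisfies the following for every $\tau\ge1$.
\begin{enumerate}
\item It ends within $R$ periods, whatever the players do.
\item Daria prepares at most one transaction at the start of each period, and resubmits it until it is included or the period ends.
\item If there are fewer than $c$ periods in which she is censored in every block, then $s_S$ is confirmed.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:convert}
With a $(c,R)$-protocol, Daria wins using at most $R$ included transactions. She wins within $R+\frac RcC$ blocks under bounded censorship, and within $R+\frac{R^2}{c}\cdot\frac AD$ blocks under economic censorship.
\end{lemma}

\begin{proof}
In the first case take $\tau=\lfloor C/c\rfloor+1$, so that $c\tau>C$. In the second take $\tau=\lfloor RA/(cD)\rfloor+1$ and let Daria always tip $D/R$, which she can afford. Censoring $c$ whole periods would cost $c\tau D/R>A$. In both cases the protocol lasts at most $R\tau$ blocks.
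\end{proof}

\section{The Dispute Tree}

Fix an arity $M\ge2$ and let $L=\lceil\log_MS\rceil$. Pad the computation to $M^L$ steps with steps that leave the state unchanged, which the referee checks directly. The vertices of the complete $M$-ary tree over these steps are called \emph{positions}.

A \emph{label} consists of a position, a start state, an end state and, unless the position is a leaf, a hash value. An \emph{opening} of a leaf label is a one-step proof from its start state to its end state. An opening of any other label is a list of $M$ labels at the child positions which hashes to its hash value and whose states chain from its start state to its end state. Anyone may submit an opening, and the referee permanently records the first valid one for each label.

A \emph{claim} is a label at the root with start state $s_0$. A claim \emph{holds} itself and the children of every opened label that it holds. The \emph{true claim} is built bottom-up from the trace. By collision resistance it holds only labels from Daria's own tree, so she can open every label that it holds.

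The \emph{walk} of two distinct claims $i,j$ starts at the root. While both claims' labels at the current position are opened, it moves to the leftmost child position at which their labels differ. Such a child exists because an opening determines its label. Along the walk the two labels are distinct and have the same start state, so at a leaf they cannot both be opened. The walk therefore stops at a position with an unopened label. We call this label the \emph{pending label} of the pair. If both labels are unopened, we take the one with the larger binary encoding.

The \emph{progress} $n_{ij}$ is the number of opened labels of $i$ and $j$ along their walk. It never decreases, it is at most $2L+1$, and it increases when the pending label is opened.

\begin{lemma}\label{lem:tree}
At any moment, the claims in any nonempty set are the leaves of an ordered binary tree, the \emph{dispute tree}, whose internal nodes $v$ carry labels $a_v$ such that:
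\begin{enumerate}
\item every claim in the right subtree of $v$ holds $a_v$;
\item $a_v$ is the pending label of every pair whose lowest common ancestor is $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{word} of a claim lists, from left to right, the labels it holds that are unopened or lie at leaf positions. Order the letters as follows: opened leaf labels come first, then unopened labels by increasing height, with ties broken by encoding.

Suppose the walk of two claims stops at position $z$. Their words agree to the left of $z$, because the siblings skipped by the walk carry equal labels. If a claim's label at $z$ is unopened, that label is its next letter. Otherwise its next letter is an opened leaf label or a label of smaller height. So the words first differ here, and the larger of the two letters is the pending label.

Given at least two claims, let $a_v$ be the largest letter that follows the longest common prefix of their words. Put the claims with that letter on the right and the others on the left, and recurse. Both properties follow.
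\end{proof}

The leaves appear in the lexicographic order of their words. From now on, a \emph{node} is an internal node of the dispute tree. A pair \emph{meets} at its lowest common ancestor, and a claim \emph{serves} $v$ if it lies in the right subtree of $v$. The next fact is the reason that one opening per claim is enough.

\begin{lemma}\label{lem:inject}
For every set $B$ of leaves, the nodes at which pairs from $B$ meet can be mapped injectively into $B$ so that each node is served by its image.
\end{lemma}

\begin{proof}
Map $v$ to the leftmost member of $B$ in its right subtree. This claim meets its predecessor in $B$ at $v$, so it determines $v$.
\end{proof}

Suppose that each pair has a \emph{weight} $p_{ij}\ge0$, and let $\Phi$ be the total weight. The \emph{demand} $\phi_v$ of a node is the total weight of the pairs that meet there. The \emph{mass} of a claim is $\mu_i=\sum_{j\ne i}p_{ij}$. Thus $\sum_v\phi_v=\Phi$ and $\sum_i\mu_i=2\Phi$. For a set $X$ of claims and a set $F$ of nodes, let $u(X,F)$ be the total weight of the pairs within $X$ that meet at a node of $F$.

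\section{$\Prot$ Protocol}\label{sec:basic}

The protocol has an integer parameter $c\ge1$ and parameters $\beta,\gamma\in(0,1)$. It runs in rounds of one period each, and claims may be posted at any time. Let $m_i$ be the number of rounds that claim $i$ has \emph{missed}, as defined below. A posted claim is \emph{live} if $m_i\le c$. A round proceeds as follows.
\begin{enumerate}
\item The referee forms the dispute tree of the live claims, with weights $p_{ij}=\beta^{m_i+m_j}\gamma^{n_{ij}}$.
\item It assigns to each live claim a set of nodes that the claim serves.
\item A claim misses the round if it was not posted before the round began, or if $a_v$ is still unopened at the end of the round for some node $v$ assigned to it.
\item If at least $c$ rounds have passed and at most one claim is live, the protocol ends and confirms the end state of that claim, if there is one.
\end{enumerate}
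In particular, a claim posted in round $r$ ends that round with $r$ misses.

Daria posts the true claim and then opens the labels assigned to it. It can miss only the round in which it is posted and rounds in which she is censored throughout. If there are fewer than $c$ rounds of the latter kind, it is posted by round $c$ and stays live, so no other claim is confirmed. This holds for any assignment in step 2.

The protocol $\Prot$ uses $M=2$, a parameter $0<\delta\le1/2$, and the values $\beta=1-\delta/2$ and $\gamma=1/2$. Its assignment rule is the following.

\paragraph{The Draw.}
Each node has a \emph{residual} $\rho_v$, initially $\phi_v$. Claims draw one at a time, in any order. Claim $i$ is assigned a node $v$ of largest residual among those it serves, and $\rho_v$ is reduced by the \emph{pledge} $g_i=\min\{\delta\mu_i,\rho_v\}$. If $i$ serves no node of positive residual, it is assigned nothing and $g_i=0$.

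\subsection{Analysis}

We first reduce termination to a statement about one round.

\begin{lemma}\label{lem:potential}
Let $\beta\le\theta<1$. Suppose that every round multiplies the total weight of the pairs of claims that were live at its start by at most $\theta$. Then the protocol ends within
\[
R=\left\lceil\frac{2c\ln(1/\beta)+(2L+1)\ln(1/\gamma)+\ln(K^2/2)}{\ln(1/\theta)}\right\rceil
\]
rounds.
\end{lemma}

\begin{proof}
Fix an execution and consider all claims that are ever posted in it. Set $n_{ij}=0$ while $i$ or $j$ is not yet posted. Let $\Psi$ be the sum of $\beta^{m_i+m_j}\gamma^{n_{ij}}$ over the pairs with $m_i,m_j\le c$. Initially $\Psi<K^2/2$.

A pair containing a claim not posted before a round is multiplied by at most $\beta$ in that round. Hence every round multiplies $\Psi$ by at most $\theta$. After $R\ge c$ rounds we have $\Psi<\beta^{2c}\gamma^{2L+1}$, which is less than the weight of any pair of live claims.
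\end{proof}

In the next lemma, think of $F$ as the nodes whose labels stay unopened and of $X$ as the claims that comply. The pairs counted by $u(X,F)$ are those whose weight may fail to drop.

\begin{lemma}\label{lem:draw}
Take any nonnegative pair weights, and let some of the claims draw. Let $F$ be a set of nodes, and let $X$ be a set of claims that drew and were not assigned a node of $F$. Then
\[
u(X,F)\le\frac1\delta\sum_{v\notin F}\phi_v+\delta\sum_{i\notin X}\mu_i .
\]
\end{lemma}

\begin{proof}
Let $B=\{i\in X: g_i<\delta\mu_i\}$. The pairs with a member in $X\setminus B$ weigh at most
\[
\sum_{i\in X\setminus B}\mu_i=\frac1\delta\sum_{i\in X\setminus B}g_i.
\]
For $i\in B$, the pledge $g_i$ equals the largest residual available when $i$ drew. So it is at least the final residual of every node that $i$ serves. Let $F'$ be the set of nodes of $F$ at which pairs from $B$ meet. By Lemma~\ref{lem:inject}, their final residuals sum to at most $\sum_{i\in B}g_i$. All pledges to these nodes come from outside $X$. Hence
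\[
\sum_{v\in F'}\phi_v\le\sum_{i\in B}g_i+\delta\sum_{i\notin X}\mu_i .
\]
Add the two bounds and use $\delta\le1$. Finally, $\sum_{i\in X}g_i\le\sum_{v\notin F}\phi_v$, because claims in $X$ pledge only to nodes outside $F$, and the pledges to a node never exceed its demand.
\end{proof}

\begin{theorem}\label{thm:basic}
For every $c\ge1$ and $0<\delta\le1/2$, $\Prot$ is a $(c,R)$-protocol with
\[
R=\left\lceil(2+4\delta)c+\frac6\delta\ln(KS)\right\rceil .
\]
Each of Daria's transactions consists of one claim or one opening.
\end{theorem}

\begin{proof}
Only termination remains to be shown. Let $\eta=\delta/(2+2\delta)\le1/6$ and fix a round. For a pair of live claims, let $o=1$ if its pending label is opened during the round and $o=0$ otherwise. Let $k\in\{0,1,2\}$ be the number of its members that miss the round. Its weight is multiplied by at most $\gamma^o\beta^k$. We claim that
\begin{equation}\label{eq:pair}
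\gamma^o\beta^k\le1-\eta-\eta\left(\frac o\delta+\delta k\right)\qquad\text{whenever }(o,k)\ne(0,0).
\end{equation}
Equality holds at $(1,0)$ and $(0,1)$. Raising $k$ from $0$ or $1$ by one lowers the left side by $\gamma^o\beta^k\delta/2\ge3\delta/16$, and the right side by only $\eta\delta\le\delta/6$. This proves~\eqref{eq:pair}.

Let $U$ be the total weight of the pairs with $(o,k)=(0,0)$, and let $V$ be the sum of $p_{ij}(o/\delta+\delta k)$ over all pairs. Apply Lemma~\ref{lem:draw} to the nodes whose labels stay unopened and the claims that do not miss. It says that $U\le V$. By~\eqref{eq:pair}, the new total weight is at most
\[
U+(1-\eta)(\Phi-U)-\eta V\le(1-\eta)\Phi .
\]
Lemma~\ref{lem:potential} with $\theta=1-\eta$ now bounds the number of rounds by
\begin{equation}\label{eq:rounds}
\left\lceil\frac{2c\ln(1/\beta)+2\ln(KS)}{\ln(1/\theta)}\right\rceil .
\end{equation}
To finish, use $\ln(1/\theta)\ge\eta\ge\delta/3$ and $\ln(1/\beta)/\eta\le(1+\delta)/(1-\delta/2)\le1+2\delta$.
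\end{proof}

\subsection{A Variant of $\Prot$ with a Light Referee}

In $\Prot$ the referee performs a computation over all live claims between rounds. On a blockchain someone must pay for it, and charging Daria would give Sybils a new way to exhaust her. We now make every claim pay for its own share, including claims that may stop cooperating at any point.

\begin{theorem}\label{thm:light}
For every fixed $\epsilon>0$ and every $c\ge1$ there is a $(c,R)$-protocol with $R=(2+\epsilon)c+O(\log(KS))$ and transactions of $O(\lambda)$ bits. The referee works only when it processes a transaction, and takes time polynomial in $c$, $\lambda$ and $\log K$ for each one.
\end{theorem}

\begin{proof}
Assume that $\epsilon\le1/4$ is rational. Take $M=2$, $\gamma=1/2$ and
\[
q=\lceil3/\epsilon\rceil+3,\qquad J=\binom q4,\qquad\delta=\frac\epsilon{6J},\qquad\beta=1-\frac{\delta^2}{2q}.
\]

\emph{The protocol.} A round now has $q$ periods, and $m_i$ counts missed periods. A posted claim is live if $m_i\le c+q$. Each of the $J$ sets of four periods in a round hosts an independent \emph{session}, with one phase in each of its periods. Sessions use the openings and miss counts as they stood at the start of the round, which time stamps make available. Write $w_i=\beta^{m_i}$, and call the sum of $w_i$ over a subtree its \emph{size}. The phases for claim $i$ are as follows.
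\begin{enumerate}
\item \emph{Enrol.} The claim joins the session. The later phases use the dispute tree of the enrolled claims.
\item \emph{Announce.} For each integer $s$, the lowest node above $i$ of size at least $2^s$, if there is one, is announced.
\item \emph{Draw.} The claim draws, using the following weights $\tilde p$. If $j,l$ meet at an announced node whose label lies at depth $d$, then $\tilde p_{jl}=w_jw_l4^{-d}$. Other pairs have weight zero.
\item \emph{Open.} The label of the assigned node is opened, unless it already has been.
\end{enumerate}
A claim that was live at the start of the round \emph{attends} a period if some transaction, from any sender, performs that period's phase for it in every session whose earlier phases it has completed. In all other cases the claim misses the period. The protocol ends after the first round at whose end at least $c$ periods have passed and at most one claim is live, and it confirms that claim.

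The first three phases need no input beyond the name of the claim. Daria can therefore prepare her transaction, with at most $J$ openings, at the start of the period. Apart from fully censored periods, the true claim misses at most the $q$ periods of the round in which it is posted. So it stays live if fewer than $c$ periods are fully censored.

\emph{Termination.} If two claims both complete phase 2 of a session, the node $v$ at which they meet is announced. Indeed, one of them lies under a child of $v$ whose size $W$ is at most half that of $v$. That claim announces $v$ for $s=\lfloor\log_2W\rfloor+1$. Also, the progress of the pair is $2d$ or $2d+1$, so $p\le\tilde p\le2p$ for every pair that meets at an announced node.

Let $\Phi$ be the total $p$-weight of the live pairs at the start of the round. Let $P$ be the weight of those whose pending label is opened during the round. Put $\eta=1-\beta^{q-3}\le\delta^2/2$ and $\theta=1-(1-\epsilon)\eta$. If $P>\delta^2\Phi$, the total weight falls to at most $(1-\delta^2/2)\Phi\le\theta\Phi$.

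Suppose that $P\le\delta^2\Phi$. In each session apply Lemma~\ref{lem:draw} to the claims that complete all four phases. The pairs of such claims whose pending label stays unopened have $p$-weight at most $2P/\delta+4\delta\Phi\le6\delta\Phi$. Over all sessions this amounts to at most $\epsilon\Phi$. Every other pair either has its pending label opened, or attends at most three periods jointly and so collects at least $q-3$ misses. Either way its weight is multiplied by at most $1-\eta$. The total is again at most $\theta\Phi$.

A pair with an unposted member is multiplied by at most $\beta^q\le\theta$. So the proof of Lemma~\ref{lem:potential} applies with $c+q$ in place of $c$. Since $\ln(1/\theta)\ge(1-\epsilon)\eta$ and $(q-3)\ln(1/\beta)\le\eta/(1-\eta)$, the number of periods is at most
\[
q\left\lceil\frac{2(c+q)\ln(1/\beta)+2\ln(KS)}{\ln(1/\theta)}\right\rceil
\le\frac{2q\,c}{(q-3)(1-\epsilon)(1-\eta)}+O(\log(KS)).
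\]
The coefficient of $c$ is $2+O(\epsilon)$, and we rescale $\epsilon$.

\emph{The referee's work.} Each session has fresh data structures, allocated on demand. All numbers have $O(c+\log(KS))$ bits.

Phase 1 inserts the claim into a balanced search tree ordered by words, which stores counts and sums of the $w_i$. One walk compares two claims, since the holder of the pending label has the larger word. After this phase the order is fixed, and every subtree of the dispute tree is an interval of ranks.

Let $i<j$ meet at $v$. The left subtree of $v$ consists of the claims $l<j$ whose pending label with $j$ is $a_v$. The right subtree consists of $j$ and the claims whose walk with $j$ stops at a position entirely to the right of the position of $a_v$. Each condition is tested by one walk, so binary search finds both intervals and hence their sizes. The node where $i$ meets $j$ rises as $j$ moves away from $i$ in either direction. Two further binary searches thus find the lowest node above $i$ of size at least $2^s$. Only $O(c+\log K)$ values of $s$ matter. This implements the search in phase 2.

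Let a newly announced node have subtrees of sizes $W_1$ (left) and $W_2$ (right). Its demand is $4^{-d}W_1W_2$. It adds $4^{-d}W_2$ to $\mu_i/w_i$ throughout the left interval, and $4^{-d}W_1$ throughout the right one. Record these additions in a segment tree over the ranks. Store the node itself, keyed by its residual, in heaps at the $O(\log K)$ segments that make up its right interval. A draw then reads one root-to-leaf path and updates $O(\log K)$ heaps.

Finally, the referee counts attended periods rather than missed ones, and maintains the two claims with the largest counts. The stopping rule can be read from these. No transaction ever has to remove a claim.
\end{proof}

Take $c$ to be a large enough multiple of $\log(KS)$ and apply Lemma~\ref{lem:convert}.

\begin{corollary}\label{cor:main}
For every fixed $\epsilon>0$ there is a deterministic protocol in which Daria wins with $O(\log K+\log S)$ transactions. Each has $O(\lambda)$ bits and costs the referee time polynomial in $\lambda$ and $\log K$. She wins within
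\[
(2+\epsilon)C+O(\log K+\log S)\qquad\text{or}\qquad O\big((1+A/D)(\log K+\log S)\big)
\]
blocks, under bounded or economic censorship respectively.
\end{corollary}

\begin{remark}
The bound $K$ is used only to choose $c$, $\tau$ and Daria's tip. Under bounded censorship, exceeding it affects the cost and the delay but never the outcome. Every claim takes a transaction, so for long computations $K\le S$ holds without any deposit.
\end{remark}

\section{$\Prot^M$ Protocol}

We now allow larger transactions. The protocol $\Prot^M$ follows steps 1--4 of Section~\ref{sec:basic} with arity $M$ and $\beta=\gamma=1/M$. Its assignment rule must leave only an $O(1/M)$ fraction of the weight unaffected. We use the following consequence of \cite[Theorem 1.1]{BSS}.

\begin{fact}\label{fact:bss}
Every weighted graph on $n$ vertices has a reweighted subgraph with $O(M^2n)$ edges in which the weight of every cut is between $1$ and $1+1/M$ times its original weight. It can be found in deterministic polynomial time.
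\end{fact}

\begin{lemma}\label{lem:wide}
Given a dispute tree with positive pair weights, one can in polynomial time assign to each claim at most $2M^5$ nodes that it serves, so that the following holds. For every set $F$ of nodes, the set $X$ of claims that are assigned no node of $F$ satisfies $u(X,F)=O(\Phi/M)$.
\end{lemma}

\begin{proof}
The \emph{scale} $\sigma(v)$ of a node is the power of two with $\sigma(v)\le\phi_v<2\sigma(v)$. A claim is \emph{$\sigma$-large} if $\mu_i>M\sigma$. Let $k_\sigma$ be the number of $\sigma$-large claims. Summing a geometric series for each claim gives
\begin{equation}\label{eq:large}
\sum_\sigma\sigma k_\sigma\le\sum_i\frac{2\mu_i}M=\frac{4\Phi}M .
\end{equation}
Let $Q(v)$ consist of the $M$ lowest nodes of scale $\sigma(v)$ whose right subtree contains $v$, or all of them if there are fewer. Every claim below $v$ serves every node of $Q(v)$.

\emph{The assignment.} Form a bipartite graph $G$ between the claims and the \emph{sides} $(v,\mathrm{left})$ and $(v,\mathrm{right})$ of the nodes. Join $i$ to the side of $v$ that contains it, unless $i$ is $\sigma(v)$-large. The weight of this edge is that of the pairs that contain $i$ and meet at $v$. The total edge weight is at most $2\Phi$.

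For each power of two $\nu$, let $G_\nu$ consist of the edges at claims with $\nu\le\mu_i<2\nu$, and let it have $n_\nu$ non-isolated vertices. A side of $v$ is one of them only if $\nu\le M\sigma(v)$. Hence $\sum_\nu\nu n_\nu\le2\Phi+4M\Phi$. Apply Fact~\ref{fact:bss} to each $G_\nu$, and let $G'$ be the union of the results. Then
\[
\sum_i\mu_i\deg_{G'}(i)\le\sum_\nu2\nu\cdot O(M^2n_\nu)=O(M^3\Phi).
\]
So the claims of degree above $M^4$ have total mass $O(\Phi/M)$. These claims are \emph{exempt} and are assigned nothing. For each $G'$-edge from another claim $i$ to a side of $v$, assign $Q(v)$ to $i$, and also $v$ itself if it is the right side. This makes at most $M^4(M+1)\le2M^5$ nodes per claim.

\emph{The bound.} Fix $F$, and let $Y$ be the set of non-exempt claims in $X$. Let $Z$ consist of the right sides of the nodes in $F$ and the left sides of the nodes $v$ with $Q(v)\cap F\ne\emptyset$. No edge of $G'$ joins $Y$ to $Z$. In any graph, twice the weight between $Y$ and $Z$ equals $\partial Y+\partial Z-\partial(Y\cup Z)$, where $\partial$ denotes cut weight. Applying this to each $G_\nu$ and its sparsifier shows that the edges of $G$ between $Y$ and $Z$ weigh at most $\Phi/M$.

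Consider a pair in $X$ that meets at a node $v\in F$ of scale $\sigma$, with $i$ on the left and $j$ on the right. The pairs that have an exempt member, or that contribute to an edge between $Y$ and $Z$, weigh $O(\Phi/M)$ in total. For each remaining pair, $j$ is $\sigma$-large and one of two cases holds.

In the first case $i$ is also $\sigma$-large. By Lemma~\ref{lem:inject}, at most $k_\sigma$ nodes of scale $\sigma$ arise in this way. By~\eqref{eq:large}, their total demand over all scales is at most $8\Phi/M$.

In the second case $Q(v)\cap F=\emptyset$. Fix $\sigma$. Attach each node of scale $\sigma$ that is served by a $\sigma$-large claim to the leftmost such claim. The nodes of scale $\sigma$ served by a claim $j$ form a chain, and the set of claims serving a node grows as we go up the chain. So the nodes attached to $j$ form a bottom segment of the chain, say of length $t_j$. For $v$ in the chain, $Q(v)$ consists of the next $M$ nodes of the chain. The nodes of the second case in this segment are therefore more than $M$ apart, and there are at most $1+t_j/M$ of them.

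Summing over $j$, at most $k_\sigma+r_\sigma/M$ nodes of scale $\sigma$ fall in the second case, where $r_\sigma$ is the number of all nodes of that scale. Since $\sum_\sigma\sigma r_\sigma\le\Phi$, their total demand over all scales is at most $8\Phi/M+2\Phi/M$.
\end{proof}

\begin{theorem}\label{thm:wide}
There is a constant $M_0$ such that, for $M_0\le M\le S$ and every $c\ge1$, $\Prot^M$ is a $(c,R)$-protocol with transactions of $O(M^6\lambda)$ bits and
\[
R=\left(2+O\Big(\frac1{\log M}\Big)\right)c+O\left(\frac{\log K+\log S}{\log M}\right).
\]
The referee takes time polynomial in $K$, $M$, $c$ and $\lambda$ to compute each assignment.
\end{theorem}

\begin{proof}
Daria sends at most $2M^5$ openings in a round, each of $O(M\lambda)$ bits. Let $F$ be the set of nodes whose labels stay unopened in a round. A pair not counted in $u(X,F)$ makes progress or collects a miss, so its weight is multiplied by at most $1/M$. By Lemma~\ref{lem:wide}, the total weight is multiplied by at most $\theta=\kappa/M$ for an absolute constant $\kappa\ge2$. For $M\ge\kappa^2$, Lemma~\ref{lem:potential} gives at most $\lceil(2c+2L+1+2\log_MK)/(1-\log_M\kappa)\rceil$ rounds.
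\end{proof}

\section{Lower Bounds}

A \emph{black-box protocol} consists of arbitrary algorithms for the referee and for Daria. They share a public random string, which may serve as a random oracle. The referee receives $s_0$. Daria receives the trace and has private coins. The only other access to $f$ is through one-step proofs. We model these as pairs $(s,s')$ in a transaction, which the referee accepts exactly when $f(s)=s'$. Daria attaches only steps of her trace. The protocol must work for every $f$ on $\lambda$-bit states, and a transaction has at most $b$ bits, including its tip. The protocols of this paper are of this form.

In the \emph{greater-than} problem $\mathrm{GT}_n$, two players hold $n$-bit integers and must decide whether the first is larger.

\begin{fact}[Sen and Venkatesh~\cite{SV}]\label{fact:gt}
Every public-coin protocol for $\mathrm{GT}_n$ with $t$ messages and error at most $1/3$ communicates $\Omega(n^{1/t}t^{-2})$ bits.
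\end{fact}

\begin{theorem}\label{thm:lower}
Let $b\ge\log_2S$ and $T\le2^b$. Suppose that, with probability at least $0.9$, a black-box protocol confirms $s_S$ within $T$ blocks using at most $N$ included transactions of Daria.
\begin{enumerate}
\item If this holds without censorship, then $N=\Omega(\log S/\log b)$.
\item If it holds under bounded censorship and $T\le2C$, then $Nb=\Omega(S^{1/3})$.
\item If it holds under economic censorship and $A\ge2D$, then $T=\Omega\big(\frac AD\cdot\frac{\log S}{\log b}\big)$.
\end{enumerate}
In each case it suffices that Alice runs one copy of Daria's algorithm on a false trace.
\end{theorem}

\begin{proof}
Take an instance of $\mathrm{GT}_{S-1}$. Append $0$ to the first input and $1$ to the second. This gives distinct strings $x,y\in\{0,1\}^S$, with $x>y$ exactly when the first input is larger. Let $t^*$ be the first index at which they differ.

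Using fresh public coins, choose a random function $\pi$ from binary strings to strings of $\log_2S+4$ bits. Define two traces by
\[
s^1_t=(t,\pi(x_1\cdots x_t)),\qquad s^2_t=(t,\pi(y_1\cdots y_t)).
\]
They agree before time $t^*$. With probability at least $15/16$ they differ at every time from $t^*$ on. Fix such a $\pi$. We call step $t^*$ of either trace a \emph{fork step}. For $k=1,2$ there is then a function $f_k$ that agrees with every step of both traces, except for the fork step of trace $3-k$.

Run two copies of Daria's algorithm, with copy $k$ on trace $k$. Each copy is censored by a fixed rule that depends only on the block number and the tip. Within a block, copy 1 goes first. In the \emph{mirror run}, all one-step proofs are accepted. In \emph{world $k$}, the step function is $f_k$, Daria is copy $k$, and Alice plays the other copy and enforces both rules. We use the same coins in all three runs. They have the same transactions up to and including the first block that contains a fork step.

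If the rules are within Alice's power, then with probability at least $0.8$ the protocol succeeds in both worlds. The two worlds have different final states, so the referee cannot have stopped before they diverge. In this event, the mirror run includes a fork step within $T$ blocks, and each copy has at most $N$ transactions up to that block.

The two players of $\mathrm{GT}_{S-1}$ can each simulate one copy. A player recognizes the other's fork step as a pair $(s,s')$ with $s$ on her own trace and $s'$ off it. She then knows $t^*$, and her own bit at $t^*$ gives the answer. So simulating the mirror run solves $\mathrm{GT}_{S-1}$ with probability at least $0.8\cdot15/16=3/4$. The players give up if the bound $N$ or $T$ is exceeded.

\emph{Part 1.} Censor nothing. Each player computes her copy's next included transaction and its block number, assuming that the other copy has none included earlier. The players exchange these and append the earlier one to the chain, or both if they tie. At most $2N$ exchanges reach the fork step. This uses $t\le4N+2$ messages of $O(b)$ bits each. By Fact~\ref{fact:gt}, $S^{1/(4N+2)}=O(N^3b)$. Either $N>\log_2S$, or the right side is $O(b^4)$. In both cases $N=\Omega(\log S/\log b)$. This argument works for any pair of rules within Alice's power.

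\emph{Part 2.} Censor copy 1 in blocks $1,\dots,C$ and copy 2 in blocks $C+1,\dots,2C$. In each world Daria is censored in at most $C$ blocks. Player 2 sends all her transactions with their block numbers, player 1 replies with hers, and a third message gives the answer. Fact~\ref{fact:gt} with $t=3$ gives $Nb=\Omega(S^{1/3})$.

\emph{Part 3.} In the first $T$ blocks, censor each copy whenever its tip is at most $A/(2T)$. Alice spends at most $A/2$ on bribes and at most $D\le A/2$ on her own copy's tips. Every included transaction costs its sender more than $A/(2T)$, so each copy has at most $2TD/A$ of them. The argument of part 1 gives $2TD/A=\Omega(\log S/\log b)$.
\end{proof}

Part 2 shows that the coefficient $2$ in Corollary~\ref{cor:main} cannot be lowered, unless Daria sends polynomially many bits in $S$. Parts 1 and 3 match Theorem~\ref{thm:wide}.

\begin{corollary}\label{cor:tight}
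Let $S$ be sufficiently large, and let $2\le K\le S^{O(1)}$, $\lambda^2\le b\le S$ and $2\le A/D\le S$. Among black-box protocols with $b$-bit transactions, the least number of blocks within which Daria can win under economic censorship is
\[
\Theta\left(\frac AD\cdot\frac{\log S}{\log b}\right).
\]
\end{corollary}

\begin{proof}
For the upper bound, use Theorem~\ref{thm:wide} with $M=\Theta((b/\lambda)^{1/6})$ and $c=\lceil\log S/\log b\rceil$. Then $\log M=\Theta(\log b)$ and $R=O(c)$, and Lemma~\ref{lem:convert} applies. The lower bound is part 3 of Theorem~\ref{thm:lower} when $T\le2^b$. It is immediate otherwise, since $2^b\ge S\log_2S$.
\end{proof}

\section{Evaluation}\label{sec:eval}

Take $S=2^{60}$, in line with the roughly $60$ moves used in~\cite{BFMS}, and run $\Prot$ with $\delta=1/2$ and $c=200$. Formula~\eqref{eq:rounds} bounds the number of rounds by $1095$ for two claims, $1240$ for $2^{20}$ claims, and $1392$ for $2^{40}$ claims. The number of Sybils hardly matters.

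Now take the values of~\cite{BFMS} for the attacker's budget, \$10B, and for a week, $50000$ blocks. With $\tau=250$, an undisputed claim is confirmed in one week, and a dispute among $2^{20}$ claims ends within $6.2$ weeks. By the proof of Lemma~\ref{lem:convert}, a defender's budget of \$250M is enough, with no deposits. The corresponding figure in~\cite{BFMS}, for $60$ moves, is \$12M.

These figures are upper bounds with unoptimized constants, and we do not claim that they beat deployed systems. A knockout tournament among $2^{20}$ claims also takes about $1200$ moves, although it can last about $40$ weeks. Dave reports delays of two to five weeks~\cite{Dave}. The constants in Theorems~\ref{thm:light} and~\ref{thm:wide} are much larger than those in Theorem~\ref{thm:basic}.

\section{Conclusion}

Fraud proofs need not trade the defender's cost against the delay. Up to constant factors, one protocol attains the cost and the delay of a two-party dispute against polynomially many Sybils. With wide transactions, the resulting duration under economic censorship is optimal among black-box protocols.

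Several questions remain. The referee of $\Prot^M$ performs a global computation in each round, and we do not know whether it can be made light as in Theorem~\ref{thm:light}. For transactions of $O(\lambda)$ bits, our upper and lower bounds differ by a factor of $O(\log\lambda)$. Our claims commit to the whole trace, whereas deployed protocols often commit to it in several levels to save hashing. Finally, we keep both budgets fixed and ignore base fees. Paying Daria's tips out of forfeited deposits could shorten the challenge period further.

\end{document}
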